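\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\calO}{\mathcal O}
\newcommand{\calC}{\mathcal C}
\newcommand{\calP}{\mathcal P}
\newcommand{\calT}{\mathcal T}
\newcommand{\calN}{\mathcal N}
\newcommand{\calM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\N}{\mathrm N}
\newcommand{\bv}{\mathbf v}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Kl}{\mathrm{Kl}}
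\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}

\begin{document}
\title[Elliptic-hyperbolic classes in boxes]{Counting elliptic-hyperbolic classes in boxes for a non-uniform irreducible lattice in $\PSL_2(\R)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kelmer counted the elliptic-hyperbolic classes of norm at most $T$ in a non-uniform irreducible lattice in $\PSL_2(\R)^n$, weighted by a smooth function of their angles, with error $O(T^{3/4})$. We lower the exponent to $9/13+\eps$ and show that it holds uniformly, with sharp cutoffs in all the angles, for every $n\ge2$. We also prove the asymptotic formula in every box that is expected to contain $T^{1/2+\eps}$ classes. This range is optimal.
\end{abstract}
\maketitle

\section*{Introduction}
For a lattice in $\PSL_2(\R)$, the prime geodesic theorem counts the primitive hyperbolic classes of norm at most $T$, and the Selberg trace formula gives it with error $O(T^{3/4})$. For the modular group the exponent was first lowered by Iwaniec \cite{Iw84}. It was later brought to $7/10+\eps$ by Luo and Sarnak \cite{LS}, to $25/36+\eps$ by Soundararajan and Young \cite{SY}, and to about $0.69359$ by Acosta Reche \cite{AR}. Bykovskii \cite{By} obtained the asymptotic formula in intervals of length $T^{1/2+\eps}$.

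Throughout this paper $\Gamma\subset\PSL_2(\R)^n$ is a non-uniform irreducible lattice and $n\ge2$. An element $\gamma\in\Gamma$ is \emph{elliptic-hyperbolic} if, up to conjugation in $\PSL_2(\R)^n$,
\[
\gamma_j=\begin{pmatrix}\cos\frac{\theta_j}2&\sin\frac{\theta_j}2\\-\sin\frac{\theta_j}2&\cos\frac{\theta_j}2\end{pmatrix}\ne1\quad(j<n),\qquad
\gamma_n=\begin{pmatrix}\rho^{1/2}&0\\0&\rho^{-1/2}\end{pmatrix},\quad\rho>1.
\]
We call $\rho_\gamma=\rho$ its norm and $\theta_\gamma=(\theta_j)\in(\R/2\pi\Z)^{n-1}$ its angles. Let $\Gamma'_{\rm eh}$ be the set of primitive elliptic-hyperbolic conjugacy classes, and let $d\mu=\prod_j\sin^2(\theta_j/2)\,d\theta_j/\pi$. For a \emph{box} $I=I_1\times\dots\times I_{n-1}$, that is, a product of arcs, put
\[
\calN(T,I)=\#\{\{\gamma\}\in\Gamma'_{\rm eh}:\ \rho_\gamma\le T,\ \theta_\gamma\in I\}.
\]

Kelmer \cite[Theorem 2]{Ke} extended Selberg's hybrid trace formula to these lattices and deduced that, for smooth $f$,
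\begin{equation}\label{e:Kelmer}
\sum_{\{\gamma\}\in\Gamma'_{\rm eh},\ \rho_\gamma\le T}f(\theta_\gamma)=2^{n-1}\mu(f)\Li(T)+O_f(T^{3/4}).
\end{equation}
See \cite{KeH} for uniform lattices and \cite{Gon} for Hilbert modular surfaces. With sharp cutoffs in $k$ of the angles, \cite[Corollary 1]{Ke} has a relative error $O(T^{-\delta_k})$, where $\delta_1=\frac16$, $\delta_2=\frac18$ and $\delta_k=\frac{25}{64(k+1)}$ for $k>2$. The arcs may then shrink, but only more slowly than $T^{-\delta_k}$. We know of no later improvement of these results. We show that sharp cutoffs cost nothing and that the exponent $3/4$ can be lowered.

\begin{thm}\label{t:main}
For $T\ge2$, $\eps>0$ and every box $I$,
\[
\calN(T,I)=2^{n-1}\mu(I)\Li(T)+O_{\Gamma,\eps}(T^{9/13+\eps}).
\]
\end{thm}

Thus any $\delta_k<4/13$ is admissible for all $k$. For test functions we obtain the following.

\begin{cor}\label{c:smooth}
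The error term in \eqref{e:Kelmer} is $O_{f,\eps}(T^{9/13+\eps})$. If $f$ is bounded and odd in one of its variables, the sum in \eqref{e:Kelmer} is $O_\eps(\|f\|_\infty T^{1/2+\eps})$.
\end{cor}

\begin{rem}
Accordingly, the error $O_f(T^{3/2})$ in the class number sum of \cite[Corollary 2]{Ke} becomes $O_{f,\eps}(T^{18/13+\eps})$.
\end{rem}

Our second result determines how far the arcs, and the interval of norms, may shrink.

\begin{thm}\label{t:short}
Let $0<\eta\le\frac12$ and $2\le T'<T$, and let $I$ be a box. Put $\calM=2^{n-1}\mu(I)(\Li(T)-\Li(T'))$. If $\calM\ge T^{1/2+\eta}$, then
\[
\calN(T,I)-\calN(T',I)=\calM\big(1+O_{\Gamma,\eta}(T^{-\eta^2/5})\big).
\]
On the other hand, for every $T\ge2$ there is a box with $\mu(I)\gg T^{-1/2}$ and $\calN(T,I)=0$.
\end{thm}

The exponent in Theorem \ref{t:main} also responds to zero-free regions. Let $F$ be the totally real field over which $\Gamma$ is defined.

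\begin{thm}\label{t:cond}
Suppose that no quadratic Hecke $L$-function of $F$ vanishes in $\Re s>\sigma_0$, where $\frac56\le\sigma_0<1$ or $\sigma_0=\frac12$. Then Theorem \ref{t:main} holds with $\frac12+\frac1{7-2\sigma_0}$ in place of $\frac9{13}$.
\end{thm}

\begin{rem}
For $n=1$ this conditional exponent appears in the appendix of \cite{AR}. The preprint \cite{Liu} announces a value $\sigma_0<7/8$ for every number field, which would give an exponent below $29/42$. We do not use that preprint.
\end{rem}

\begin{rem}
One expects the error $O(T^{1/2+\eps})$ in Theorem \ref{t:main}, and by Theorem \ref{t:short} no smaller exponent is possible. We reach this bound only for odd test functions. In general our method stops at $2/3$, even under the Riemann hypothesis.
\end{rem}

As in \cite{By,SY}, we count classes by their traces. This leads to sums of values of Zagier's series \cite{Za} over the integers of $F$ in a box. We treat the short moduli in the series by Weil's bound. For long moduli and small boxes we use a sixth moment coming from the quadratic large sieve; in \cite{AR} that sieve enters through a zero density estimate instead. For long moduli and large boxes we use the Kuznetsov formula and a spectral large sieve, in the spirit of \cite{Iw84,LS,DI}. The main point is that all three estimates depend only on the volume of the box and not on its shape, as in Skriganov's work on lattice points \cite{Sk}. Exceptional eigenvalues would spoil this, and we control them by a density estimate in the weight aspect.

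\section{Notation and preliminaries}
Implied constants may depend on $\Gamma$, on $\eps$, and on auxiliary integers $k,l,B$. The letter $C$ denotes nonzero constants that depend only on the fixed group data and may change from line to line. We have a parameter $X\ge10$, the size of the traces, and $A_1\lle A_2$ means $A_1\ll X^\eps A_2$ for every $\eps>0$. We fix $\phi\in C_c^\infty(\frac12,2)$ with $\sum_{V\in2^\Z}\phi(x/V)=1$ for $x>0$.

\subsection{Coordinates}
Let $\calO$ be the ring of integers of $F$, let $\N$ be the absolute norm, and let $x_j$ be the real conjugates of $x\in F$. Let $\psi$ be the standard character of $\A/F$, equal to $e(x)=e^{2\pi ix}$ at the real places. At a finite place $v$ we write $\fp,\varpi,q$ for the prime, a uniformizer and its norm, and we give $\calO_v$ and $\calO_v^\times$ volume one. Put
\[
n_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad\bar n_x=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad d_y=\begin{pmatrix}y&0\\0&1/y\end{pmatrix},\quad\omega_\xi=\begin{pmatrix}0&-\xi\\1/\xi&0\end{pmatrix}.
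\]

A nonzero element of a fractional ideal $\fa$ has norm at least $\N\fa$. Hence, for an axis-parallel box $\mathcal B\subset\R^n$ of any shape,
\begin{equation}\label{e:box}
\#(\fa\cap\mathcal B)\ll1+\mathrm{vol}(\mathcal B)/\N\fa .
\end{equation}
If $\mathcal B$ is centered at $0$ and the point $0$ is not counted, the term $1$ can be omitted.

\subsection{Conjugacy classes}\label{s:classes}
By arithmeticity \cite{Ma} we may assume that $\Gamma$ is commensurable with $\PSL_2(\calO)$; the conjugation required can only change signs of angles. Then $\Gamma\subset\PGL_2(F)$, and by \cite{Se} it contains the image of a principal congruence subgroup $\Gamma(\mathfrak n)\not\ni-1$ of $\SL_2(\calO)$. So $\Gamma$ is a finite disjoint union of cosets $\calC=g\Gamma(\mathfrak n)$, where $g\in M_2(\calO)$ has totally positive determinant $\nu$. The coset is embedded by $\gamma\mapsto(\gamma_j/\sqrt{\nu_j})_j$. Fix a principal congruence subgroup $\Gamma_1\subset\Gamma(\mathfrak n)$ that preserves each $\calC$ under conjugation.

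The centralizer of an elliptic-hyperbolic $\gamma$, in $\Gamma$ or in $\Gamma_1$, is discrete in $\mathrm{SO}(2)^{n-1}\times\R$ and injects into the last factor. It is therefore infinite cyclic. Let $\Lambda(\gamma)$, respectively $\Lambda_1(\gamma)$, be the logarithm of the norm of a generator. The sum of $\Lambda_1$ over the $\Gamma_1$-classes within the $\Gamma$-class of $\gamma$ equals $[\Gamma:\Gamma_1]\Lambda(\gamma)$.

Until Section \ref{s:count} we work with one coset $\calC$. Let $\Phi_v$ be the indicator function of its closure in $M_2(F_v)$. Fix a finite set $S$ of primes containing the divisors of $2\nu$, of the different, of the level of $\Gamma_1$, and of the ideal $\mathfrak c$ below. For $t\in\calO$ put $\delta=t^2-4\nu$ and $t^*=(t_j/\sqrt{\nu_j})_j$. An elliptic-hyperbolic $\gamma\in\calC$ with trace $t$ and lower left entry $c$ has angles in $(-\pi,\pi)$ with
\begin{equation}\label{e:trace}
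|t_j^*|=2\cos(\theta_j/2),\quad \mathrm{sgn}\,\theta_j=-\mathrm{sgn}(t_jc_j),\quad|t^*_n|=\rho^{1/2}+\rho^{-1/2}.
\end{equation}
Let $\calT$ be the set of $t\in\calO$ with $|t_j^*|<2$ for $j<n$ and $2<|t_n^*|\le2X$. For $t\in\calT$ the element $\delta$ is not a square and $\N\delta\ll X^2$. We write $\chi_t$ for the character of $F(\sqrt\delta)/F$.

For an integral ideal $\fq$, let $\fq^\flat$ be the product of the primes outside $S$ that divide $\fq$ exactly once. Since $\fq/\fq^\flat$ is squarefull outside $S$,
\begin{equation}\label{e:flat}
\sum_{\N\fq\le V}(\N\fq^\flat)^{-1/2}\ll V^{1/2+\eps}.
\end{equation}

\subsection{Quadratic characters}
Goldmakher and Louvel \cite[Theorem 1.1]{GL} extended Heath-Brown's large sieve \cite{HB} to number fields: for a suitable ideal $\mathfrak c$,
\begin{equation}\label{e:GL}
\sum_\chi\Big|\sum_\fa b_\fa\chi(\fa)\Big|^2\ll(QY)^\eps(Q+Y)\sum_\fa|b_\fa|^2 .
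\end{equation}
Here $\chi$ runs over the primitive quadratic Hecke characters with conductor of norm at most $Q$, and $\fa$ over the squarefree ideals prime to $\mathfrak c$ with $\N\fa\le Y$. (They state the dual inequality for a particular family. Every quadratic character is a member of that family times one of finitely many characters.)

\subsection{Automorphic representations}
Consider the functions in $L^2(\SL_2(F)\bs\SL_2(\A))$ that are invariant under $\{\pm1\}^n\subset\SL_2(\R)^n$. This space is a direct integral, with respect to a measure $d\pi$, of irreducible representations $\pi=\pi_1\otimes\dots\otimes\pi_n\otimes\pi_f$. It includes the Eisenstein series. We retain only those $\pi$ for which every $\pi_j$ has a Whittaker model for $e(x)$.

Each $\pi_j$ is a principal or complementary series with Casimir eigenvalue $\lambda_j=\frac14+r_j^2$, or a discrete series with $\lambda_j=k_j(1-k_j)$. Put $\sigma_j=|\Im r_j|$ in the first case and $\sigma_j=0$ in the second. By \cite{BB},
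\begin{equation}\label{e:gap}
\sigma_j\le7/64<1/8 .
\end{equation}
We realize $\pi_j$ in its Kirillov model. This is a subspace of $L^2(\R^\times,dx/|x|)$ whose smooth vectors include $C_c^\infty(0,\infty)$. Put $W_\bv(g)=(\pi_j(g)\bv)(1)$, so that $W_\bv(d_y)=\bv(y^2)$. For $m\in\{1,\nu\}$ there is a linear form $\ell_m$ on $\pi_f$ such that the automorphic form $\mathbf f$ attached to $\bv_1\otimes\dots\otimes\bv_n\otimes\bv$ satisfies
\[
\int_{F\bs\A}\mathbf f(n_xg)\psi(-mx)\,dx=\ell_m(\pi_f(g_f)\bv)\prod_jW_{\bv_j}(d_{\sqrt{m_j}}\,g_j).
\]

Fix a sufficiently small open compact subgroup $K=K_S\prod_{v\notin S}\SL_2(\calO_v)$. Suppose that $\bv$ is fixed by the factors of $K$ outside $S$, and that $y$ is an idele outside $S$ generating an integral ideal $\fh$. Then
\begin{equation}\label{e:Hecke}
\ell_m(\pi_f(d_y)\bv)=\lambda_\pi(\fh^2)\,\N\fh^{-1}\ell_m(\bv).
\end{equation}
Here $\lambda_\pi(\fh^2)$ is multiplicative and $\lambda_\pi(\fp^{2k})=|\lambda(\fp^k)|^2-|\lambda(\fp^{k-1})|^2$, where $\lambda$ denotes the Hecke eigenvalues of an extension of $\pi$ to $\mathrm{GL}_2$. If $\pi_f^K\ne0$, then
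\begin{equation}\label{e:RS}
\sum_{\N\fh\le M}|\lambda_\pi(\fh^2)|\,\N\fh^{-1}\ll\Big(M\prod_j(1+|\lambda_j|)\Big)^\eps .
\end{equation}
This is trivial for Eisenstein series. For cusp forms it is the convexity bound for the Rankin--Selberg $L$-function at $1+\eps$; see \cite{Iw90,Br,Li}.

\section{Zagier series}
\subsection{Local factors}
Put $\gamma_{t,c}=\left(\begin{smallmatrix}0&-\nu/c\\c&t\end{smallmatrix}\right)$. For $t\in\calO_v$ and $k\ge0$ define
\[
\varrho_{v,k}(t)=\int_{|c|=q^{-k}}\int_{F_v}\Phi_v(n_x\gamma_{t,c}n_{-x})\,dx\,d^\times c,\qquad\Theta_v(s,t)=\sum_{k\ge0}\frac{\varrho_{v,k}(t)}{q^{ks}} .
\]
With $a=cx$, the matrix here has entries $a$, $(a(t-a)-\nu)/c$, $c$ and $t-a$. So $\varrho_{v,k}(t)$ is at most the number of solutions of $a(t-a)\equiv\nu\pmod{\fp^k}$, with equality if $v\notin S$. In particular $\varrho_{v,k}(t)\ll q^{\min(k,v(\delta))/2}$. For $v\notin S$ it is periodic modulo $\fp^k$ and has mean at most $1$. For $v\in S$ it is periodic modulo $\fp^{k+O(1)}$ and has mean $O(1)$. Set
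\[
Z(s,t)=\prod_{v\in S}\Theta_v(s,t)\prod_{v\notin S}\frac{\Theta_v(s,t)}{1+q^{-s}}=\sum_\fq\frac{a_\fq(t)}{\N\fq^s}.
\]
If $v\notin S$ and $l=\lfloor v(\delta)/2\rfloor$, counting the square roots of $\delta$ modulo $\fp^k$ gives
\[
\frac{\Theta_v(s,t)}{1+q^{-s}}=\sum_{i=0}^{l-1}q^{i(1-2s)}+\frac{q^{l(1-2s)}}{1-\chi_t(\fp)q^{-s}} .
\]
Hence, for $t\in\calT$, we have $Z(s,t)=L^S(s,\chi_t)D(s,t)$, where $D$ is a Dirichlet series that converges absolutely for $\Re s>0$. Let $\mathfrak l^2$ be the largest square ideal dividing $\delta$. Then $D\lle1$ for $\Re s\ge\frac12$, and $D\lle\N\mathfrak l$ for $\Re s=\eps$. The conductor of $\chi_t$ has norm $O(\N\delta/\N\mathfrak l^2)$, so the convexity bound gives
\begin{equation}\label{e:convex}
Z(1,t)\lle1,\qquad Z(\eps+i\tau,t)\lle X(1+|\tau|)^n .
\end{equation}

\subsection{The class number formula}
For $t\in\calT$ and $\varsigma\in\{\pm1\}^{n-1}$, let $W(t,\varsigma)$ be the sum of $\Lambda_1(\gamma)$ over the $\Gamma_1$-classes in $\calC$ that have trace $t$ and $\mathrm{sgn}\,\theta_\gamma=\varsigma$.

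\begin{prop}\label{p:class}
We have $W(t,\varsigma)=C\,\N\delta^{1/2}\big(Z(1,t)+E(t,\varsigma)\big)$, where $|E|\le Z(1,t)$, and $E=0$ unless $\chi_t$ is unramified at all primes outside $S$.
\end{prop}

\begin{proof}
This is the stabilization of Labesse and Langlands \cite{LL}, which we recall. The group $\SL_2$ acts by conjugation on the variety $Y$ of matrices with trace $t$ and determinant $\nu$. It preserves the form $dx\wedge dc$, and the stabilizer is the norm one torus $\mathbf T$ of $F(\sqrt\delta)$. The $\SL_2(F_v)$-orbits in $Y(F_v)$ are the level sets of $\kappa_v=\chi_{t,v}(c)$, extended to $c=0$ by continuity. An adelic orbit contains one rational orbit if $\prod_v\kappa_v=1$, and none otherwise. Since $\mathbf T$ has Tamagawa number $2$ (see \cite{We}), unfolding gives, for $f=\prod f_v$,
\[
\int_{\SL_2(F)\bs\SL_2(\A)}\sum_{\gamma\in Y(F)}f(h^{-1}\gamma h)\,dh=C\Big(\prod_v\int f_v+\prod_v\int f_v\kappa_v\Big).
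\]
Each product is understood as $L^S(1,\chi_t)$ times the convergent product obtained by dividing the factors at the primes $v\notin S$ by $L_v(1,\chi_t)$.

Take $f_v=\Phi_v$ at the finite places. Take $f_\infty\ge0$ of integral one, supported on the real orbit that corresponds to $\varsigma$ by \eqref{e:trace}. As $\int\Phi_v=(1-q^{-1})\Theta_v(1,t)$, the first product is $CZ(1,t)$, and it majorizes the second. If $\chi_t$ is ramified at some $v\notin S$, then $\int\Phi_v\kappa_v=0$, because conjugation by $\diag(u,1)$ with $u\in\calO_v^\times$ preserves $\Phi_v$ and the measure but multiplies $\kappa_v$ by $\chi_{t,v}(u)$.

By strong approximation, the left side is $C$ times the sum, over the classes in question, of the covolume of the centralizer in $\mathbf T(F\otimes\R)$. The form $dx\wedge dc$ is homogeneous of degree one in $\gamma-t/2$. So the measure on this torus is $C\,\N\delta^{-1/2}d\theta\,d\log\rho$, and the left side equals $C\,\N\delta^{-1/2}W(t,\varsigma)$.
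\end{proof}

\begin{lem}\label{l:mult}
Each quadratic character equals $\chi_t$ for at most $O(\log X)$ elements $t\in\calT$.
\end{lem}

\begin{proof}
In the corresponding field, $(t+\sqrt\delta)/2$ is an integer of relative norm $\nu$, so it generates one of $O(1)$ ideals. Two such generators of one ideal differ by a unit $u$ of relative norm one. This unit has absolute value one at the complex places. By Northcott's theorem, either $u=\pm1$ or $|\log|u||\gg1$ at the two real places. At these places $X^{-1}\ll|t+\sqrt\delta|\ll X$, and the lemma follows.
\end{proof}

\subsection{Dyadic pieces}
For $V=1,2,4,\dots$ put
\[
Z_V(t)=\sum_\fq\frac{a_\fq(t)}{\N\fq}\phi\Big(\frac{\N\fq}V\Big)=\frac1{2\pi i}\int_{(2)}Z(s,t)V^{s-1}\tilde\phi(s-1)\,ds,
\]
where $\tilde\phi$ is the Mellin transform. Moving the contour to $\Re s=\eps$ and using \eqref{e:convex}, we find for $t\in\calT$ that
\begin{equation}\label{e:tail}
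Z(1,t)=\sum_VZ_V(t),\qquad Z_V(t)\lle XV^{-1+\eps}.
\end{equation}

\begin{lem}\label{l:moment}
For an integer $k\ge1$ and $X^{2/k}\le V\le X^3$ we have $\sum_{t\in\calT}|Z_V(t)|^{2k}\lle1$.
\end{lem}

\begin{proof}
In the integral for $Z_V(t)$ we may replace $L^S(s,\chi_t)$ by its partial sum $P(s,\chi_t)$ over $\N\fq\le2V$. Moving to $\Re s=\frac12$ gives
\[
Z_V(t)\lle V^{-1/2}\int_\R|P(\tfrac12+i\tau,\chi_t)|\frac{d\tau}{1+\tau^2}.
\]
Writing ideals as $\fa\fe^2$ with $\fa$ squarefree, we have
\[
P(\tfrac12+i\tau,\chi)^k=\sum_\fe\frac{\chi(\fe)^2}{\N\fe}\sum_\fa b_{\fa,\fe}\chi(\fa),\qquad b_{\fa,\fe}\lle\N\fa^{-1/2},
\]
with $\N(\fa\fe^2)\le(2V)^k$. Minkowski's inequality, \eqref{e:GL} and Lemma \ref{l:mult} give $\sum_t|P(\frac12+i\tau,\chi_t)|^{2k}\lle X^2+V^k\ll V^k$. Now apply H\"older's inequality in $\tau$.
\end{proof}

\section{Poincar\'e series}
In this section $Q_1,\dots,Q_n\ge1$ and $Q=\prod Q_j$. Let $\calP(Q)$ be the set of $\pi$ with $|\lambda_j|\le Q_j^2$ for all $j$. Let $m\in\{1,\nu\}$, and let $z\in\prod_{v\in S}F_v^\times$ satisfy $|z|_v\ll1$ for $v\in S$. Put
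\[
A_m(\pi,z)=\sum_\bv|\ell_m(\pi_f(d_z)\bv)|^2,
\]
where $\bv$ runs over an orthonormal basis of $\pi_f^K$. The ideals $\fh$ are integral and prime to $S$.

\subsection{The spectral large sieve}
The following lemma is a version of the large sieve of \cite{DI}. Our test vectors are the analytic newvectors of Jana and Nelson \cite{JN}.

\begin{lem}\label{l:sieve}
For $M\ge1$ and any complex numbers $b_\fh$,
\[
\int_{\calP(Q)}A_m(\pi,z)\Big|\sum_{\N\fh\le M}b_\fh\lambda_\pi(\fh^2)\Big|^2d\pi\ll(|z|^2Q^2+M^2)\sum_\fh|b_\fh|^2 .
\]
\end{lem}

\begin{proof}
Let $N=\{n_x\}$. We identify $N\bs\SL_2$ with the nonzero bottom rows, which carry the additive Haar measure. Let $\varphi=\varphi_1\cdots\varphi_n\varphi_f$ be compactly supported modulo $N(\A)$ and satisfy $\varphi(n_xg)=\psi(mx)\varphi(g)$. Put $P(g)=\sum_{\gamma\in N(F)\bs\SL_2(F)}\varphi(\gamma g)$. We unfold $\|P\|^2$ and use the Bruhat decomposition. Among the diagonal matrices only $\pm1$ contribute, because of the character $\psi(mx)$. Therefore
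\begin{equation}\label{e:norm}
\|P\|^2\ll\|\varphi\|^2+\sum_{c\in F^\times}|I(c)|,\qquad I(c)=\int_{\SL_2(\A)}\varphi(\omega_{1/c}g)\overline{\varphi(g)}\,dg .
\end{equation}
The bottom rows of $\omega_{1/c}g$ and $g$ have determinant $c$.

For an idele $y$ outside $S$ that generates $\fh$, and $k\in K$, define
\[
\varphi_f(n_xd_zd_yk)=\psi_f(mx)\,\overline{b_\fh}/\N\fh,
\]
and let $\varphi_f=0$ elsewhere. If this is not well defined, then $A_m(\pi,z)=0$ and there is nothing to prove. The part of the support that belongs to $\fh$ has measure $C|z|^{-2}\N\fh^2$. So $\|\varphi_f\|^2=C|z|^{-2}\sum|b_\fh|^2$. By \eqref{e:Hecke}, the inner product of $\ell_m(\pi_f(\cdot)\bv)$ with $\varphi_f$ is
\[
C|z|^{-2}\ell_m(\pi_f(d_z)\bv)\sum_\fh b_\fh\lambda_\pi(\fh^2).
\]

Fix nonzero smooth functions $\beta_1,\beta_2\ge0$, supported on $[1,2]$ and on a small interval around $0$ respectively. For $y>0$ put
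\[
\varphi_j(\pm n_xd_y\bar n_\zeta)=e(m_jx)\beta_1(y)Q_j^2\beta_2(Q_j^2\zeta).
\]
The measure in these coordinates is $y^{-3}dy\,d\zeta$, so $\|\varphi_j\|^2\asymp Q_j^2$. Define $\bv_j\in C_c^\infty(0,\infty)$ by $\bv_j(m_jy^2)=\beta_1(y)y^{-2}$. The inner product of $W_{\bv_j}(d_{\sqrt{m_j}}\,\cdot)$ with $\varphi_j$ is
\[
C\int Q_j^2\beta_2(Q_j^2\zeta)\langle\pi_j(\bar n_\zeta)\bv_j,\bv_j\rangle\,d\zeta .
\]
In the Kirillov model the generator of $\bar n_\zeta$ acts by a constant multiple of $x^{-1}(x^2\partial_x^2+\lambda_j)$. Hence $\|\pi_j(\bar n_\zeta)\bv_j-\bv_j\|\ll|\zeta|(1+|\lambda_j|)$. If the support of $\beta_2$ is small enough, the inner product is thus $\gg1$ in absolute value on $\calP(Q)$.

By unfolding and Bessel's inequality, the integral in the lemma is $O(|z|^4\|P\|^2)$. If $I(c)\ne0$, the bottom rows show that $|c_j|\ll Q_j^{-2}$ and $|c|_f\ll M^2|z|^{-2}$. This contradicts the product formula when $Q$ is at least a large multiple of $M/|z|$, and the lemma then follows from \eqref{e:norm}. In general, enlarge $Q_n$ until this condition holds.
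\end{proof}

\subsection{The exceptional spectrum}
Next we prove an analogue, in the weight aspect, of Iwaniec's density theorem \cite{Iw90}.

\begin{lem}\label{l:density}
For $Y\ge1$,
\[
\int_{\calP(Q)}A_m(\pi,z)Y^{2\sigma_n}d\pi\ll Q^{2+\eps}(1+Y/Q^4)^{1/4}.
\]
\end{lem}

\begin{proof}
We show that the integral is $O(Q^2+Y^{1/2+\eps})$. This suffices, because by \eqref{e:gap} we have $Y^{2\sigma_n}\le(Y/Y_0)^{1/4}Y_0^{2\sigma_n}$ for $Y_0=\min(Y,Q^4)$. The representations with $\sigma_n=0$ are covered by Lemma \ref{l:sieve}.

For the others, repeat the proof of that lemma with $M=1$ and $b_\calO=1$, but take
\[
\varphi_n(n_xd_yk)=e(m_nx)Y^{-1/2}\beta_1(Y^{1/2}y),\qquad k\in\mathrm{SO}(2),\ y>0.
\]
Then $\|\varphi_n\|\asymp1$. The spherical unit vector of $\pi_n$ has $W(d_y)\asymp yK_{\sigma_n}(2\pi y^2)\gg y^{1-2\sigma_n}$ for $y\ll1$. So its pairing with $\varphi_n$ is $\gg Y^{\sigma_n}$. It remains to prove that $\sum_c|I(c)|\ll|z|^{-4}Y^{1/2+\eps}$.

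The integral $I(c)$ is the product of the local integrals
\[
I_v(c)=\int_{N\bs\SL_2(F_v)}\overline{\varphi_v(g)}\int_{F_v}\varphi_v(\omega_{1/c}n_xg)\psi_v(-mx)\,dx\,dg .
\]
The bottom row of $\omega_{1/c}n_xg$ is $c$ times the top row of $g$ plus $cx$ times the bottom row of $g$. So $x$ is confined to a set of measure $O(|c|_v^{-1})$. Consequently:
\begin{itemize}
\item At the last real place, $I_n\ll|c_n|^{-1}$, and $I_n=0$ unless $|c_n|\ll Y$.
\item For $v\in S$, $I_v\ll|z|_v^{-2}|c|_v^{-1}$, and $I_v=0$ unless $|c|_v\ll|z|_v^{-2}$.
\item For $v\notin S$, $I_v=0$ unless $c\in\calO_v$, and then $I_v$ is a Kloosterman sum modulo $c$. It is at most $|c|_v^{-1}$, and by Weil's bound at most $2|c|_v^{-1/2}$ when $v(c)=1$.
\end{itemize}
For $j<n$ we have $|c_j|\ll Q_j^{-2}$ as before, and we use the identity
\[
\omega_{1/c}n_xd_y\bar n_\zeta=n_{-1/(c^2x)}\,d_{y/(cx)}\,\bar n_{\zeta+y^2/x}.
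\]
With $u=c_jx$, the inner integral becomes
\[
\frac{Q_j^2}{|c_j|}\int e\Big(-\frac{m_j}{c_j}\Big(u+\frac1u\Big)\Big)\beta_1\Big(\frac y{|u|}\Big)\beta_2\Big(Q_j^2\Big(\zeta+\frac{c_jy^2}u\Big)\Big)du .
\]
Here $|u|\asymp1$ and the amplitude has bounded variation. The second derivative test gives $I_j\ll Q_j^2|c_j|^{-1/2}$.

Put $Q_0=Q/Q_n$ and $V=Y/(|z|Q_0)^2$. If $I(c)\ne0$, the ideal $\fq=cz^2\mathfrak m$ is integral and has norm $O(V)$, where $\mathfrak m$ is a fixed ideal supported on $S$. Each $\fq$ comes from $O(V^\eps)$ elements $c$, by the unit theorem. Multiplying the local bounds, we get
\[
I(c)\ll|z|^{-2}Q_0^2(\N\fq^\flat)^{-1/2+\eps}\prod_{j<n}|c_j|^{1/2}\ll|z|^{-2}Q_0(\N\fq^\flat)^{-1/2+\eps}.
\]
By \eqref{e:flat}, $\sum_c|I(c)|\ll|z|^{-2}Q_0V^{1/2+\eps}\ll|z|^{-4}Y^{1/2+\eps}$.
\end{proof}

\subsection{The Kuznetsov formula}
For $f\in C_c^\infty(\SL_2(\A_f))$ and $\xi\in F^\times$ put $\xi^*=(\xi_j\sqrt{\nu_j})_j$; note that frequencies are scaled inversely to traces. Define
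\begin{align*}
O_\xi(f)&=\iint f(n_{x_1}\omega_\xi n_{x_2})\psi_f(x_1+\nu x_2)\,dx_1dx_2,\\
J_\pi(f)&=\sum_\bv\ell_1(\pi_f(f)\bv)\overline{\ell_\nu(\bv)},
\end{align*}
where $\bv$ runs over an orthonormal basis of $\pi_f$. According to the type of $\pi_j$, let $B_{\pi_j}(x)$ be
\begin{equation}\label{e:Bessel}
\int_0^\infty\cos(x\cosh u)\cos(2r_ju)\,du\quad\text{or}\quad\int_0^\pi\sin(x\sin u)\sin((2k_j-1)u)\,du .
\end{equation}
Up to absolute constants these are $(J_{2ir_j}(x)-J_{-2ir_j}(x))/\sinh\pi r_j$ and $J_{2k_j-1}(x)$. For $\Psi_j\in C_c^\infty(0,\infty)$ put $\check\Psi_j(\pi_j)=\int\Psi_j(x)B_{\pi_j}(4\pi x)\,dx/x$. The Kuznetsov formula states that
\begin{equation}\label{e:Kuz}
\sum_{\xi\in F^\times}\N\xi\;O_\xi(f)\prod_j\Psi_j(|\xi_j^*|)=\int c(\pi)J_\pi(f)\prod_j\check\Psi_j(\pi_j)\,d\pi,
\end{equation}
where $c(\pi)$ takes finitely many values; compare \cite{CPS,BrM}.

To obtain it in this form, choose even functions $f_j$, supported on the big cell, whose archimedean integrals $O_\xi(f_j)$ equal $|\xi_j|\Psi_j(|\xi^*_j|)$. Then integrate the automorphic kernel of $f\prod f_j$ over $(N(F)\bs N(\A))^2$ against $\psi(x_1+\nu x_2)$. The geometric side is the left side of \eqref{e:Kuz}. On the spectral side, the restriction to the big cell of the Bessel distribution of $\pi_j$ is given by a function, whose value at $\omega_x$ is a constant times $|x|B_{\pi_j}(4\pi|x|)$; see \cite[Proposition 6.1]{CPS} and \cite{BaM}. The Haar measure on the cell is $|x|^{-3}dx\,dx_1dx_2$.

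\section{Sums over traces}
\subsection{Weights}
Put $X_j=1$ for $j<n$ and $X_n=X$. A \emph{weight} is a function $w(x)=\prod w_j(x_j)$ on $\R^n$ with the following properties. Each $w_j\ge0$ is smooth and even. On the positive axis it is supported on an interval of length $H_j\in[X^{-1},X_j]$, which lies in $(0,2)$ if $j<n$ and in $[X,2X]$ if $j=n$. Finally,
\begin{equation}\label{e:weight}
w_j^{(l)}(x)\ll H_j^{-l}|x^2-4|^{1/2}/X_j\qquad(l\ge0).
\end{equation}
Write $H=\prod H_j$, $R=X/H$ and $U=H\sup w\ll H$. Then $\int w\ll U$, and $\sum_tw(t^*)\ll1+U$ by \eqref{e:box}.

Let $\hat a_\fq(\xi)=\int_{\hat\calO}a_\fq(t)\psi_f(\xi t)\,dt$. It is supported on $(\fq\mathfrak m)^{-1}$ for a fixed ideal $\mathfrak m$. Poisson summation gives
\begin{equation}\label{e:Poisson}
\sum_{t\in\calO}w(t^*)a_\fq(t)=c_0\sum_{\xi\in F}\hat w(\xi^*)\hat a_\fq(\xi)
\end{equation}
with a constant $c_0>0$. Define
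\[
\mathfrak S_V=c_0\sum_\fq\frac{\hat a_\fq(0)}{\N\fq}\phi\Big(\frac{\N\fq}V\Big),\qquad\Delta_V(w)=\sum_tw(t^*)Z_V(t)-\mathfrak S_V\int w .
\]
Put $\mathfrak S=\sum_V\mathfrak S_V$, which converges by the next lemma. Our aim is to bound
\[
\Delta(w)=\sum_tw(t^*)Z(1,t)-\mathfrak S\int w=\sum_V\Delta_V(w).
\]

\subsection{Short moduli}
\begin{lem}\label{l:Weil}
We have $\mathfrak S_V\ll V^{-1/2+\eps}$ and $\Delta_V(w)\ll V^{1/2+\eps}$.
\end{lem}

\begin{proof}
For $v\notin S$ the local factor of $a_\fq$ at $\fp^k\|\fq$ is $\sum_{i\le k}(-1)^{k-i}\varrho_{v,i}$, whose $L^1$-norm is at most $k+1$. If $k=1$, its Fourier coefficients are $q^{-1}$ times Kloosterman sums, or $-q^{-1}$, so they are at most $2q^{-1/2}$. The factors at $S$ have bounded $L^1$-norm. Therefore $\hat a_\fq(\xi)\ll\N\fq^\eps(\N\fq^\flat)^{-1/2}$.

We also have $\hat w(\xi)\ll H\prod_j(1+H_j|\xi_j|)^{-B}$. By \eqref{e:box}, the sum of $|\hat w(\xi^*)|$ over the nonzero $\xi\in(\fq\mathfrak m)^{-1}$ is $O(\N\fq)$. Both claims now follow from \eqref{e:Poisson} and \eqref{e:flat}.
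\end{proof}

\subsection{Bessel transforms}
\begin{lem}\label{l:Bessel}
Let $\Xi_j>0$ and $\tau\in\R$. Put $Q_j=1+X_j\Xi_j$ and $\Psi_j(x)=x\,\hat w_j(x)\phi(x/\Xi_j)(x/\Xi_j)^{i\tau}$. Then, for every $B$,
\[
\check\Psi_j(\pi_j)\lle\frac{H_j}{X_j}\,X_j^{2\sigma_j}\min(1,X_j\Xi_j)^{1/2}\big(1+|\lambda_j|/Q_j^2\big)^{-B},
\]
with polynomial dependence on $\tau$.
\end{lem}

\begin{proof}
We drop the index from $\Xi_j$ and $\sigma_j$. By \eqref{e:Bessel}, $\check\Psi_j(\pi_j)$ equals
\[
\int_0^\infty(w_j*G)(2\cosh u)\cos(2r_ju)\,du\quad\text{or}\quad\int_0^\pi(w_j*G)(2\sin u)\sin((2k_j-1)u)\,du .
\]
Here $G$ is even in the first case and odd in the second, and $G^{(l)}(x)\ll\Xi^{l+1}(1+\Xi|x|)^{-B}$. Substituting $x=2\cosh u$ or $x=2\sin u$, we bound both integrals by a constant times
\[
\int w_j(x')\int\frac{\Xi}{(1+\Xi|x-x'|)^B}\cdot\frac{(1+|x|)^{2\sigma}}{|x^2-4|^{1/2}}\,dx\,dx' .
\]

If $X_j\Xi\ge1$, the inner integral is $\lle X_j^{2\sigma}|x'^2-4|^{-1/2}$. For $j<n$ this holds because $|x\pm2|^{-1/2}$ dominates its own averages up to a constant. For $j=n$ it follows by splitting at $|x|=X/2$. If $X_j\Xi\le1$, then by \eqref{e:gap} the inner integral is
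\[
\ll\Xi^{1-2\sigma}\log(2/\Xi)\lle X_j^{2\sigma}(X_j\Xi)^{1/2}|x'^2-4|^{-1/2}.
\]
Since $\int w_j(x')|x'^2-4|^{-1/2}dx'\ll H_j/X_j$ by \eqref{e:weight}, the lemma follows apart from its last factor.

To get that factor, integrate by parts in $u$. By parity there are no boundary terms. In both cases $\partial_u^2=\pm((x^2-4)\partial_x^2+x\partial_x)$. Each application of this operator multiplies the majorant of $G$ by $O((1+\Xi+\Xi|x|)^2)$, which is $O(Q_j^2(1+\Xi|x-x'|)^2)$.
\end{proof}

\subsection{Long moduli}
\begin{prop}\label{p:long}
For $V\le X^3$ we have both
\begin{align}
\Delta_V(w)&\lle R+X^{1/4},\label{e:long1}\\
\Delta_V(w)&\lle(1+X/R^2)^{1/4}\big(R\,(H/V)^{1/2}+(V/H)^{1/2}\big).\label{e:long2}
\end{align}
\end{prop}

\begin{proof}
We first express $\hat a_\fq(\xi)$ through the integrals $O_\xi$; such identities go back to Kuznetsov and Bykovskii, see \cite{SY}. Since $\gamma_{t,c}=\gamma_{0,c}n_{t/c}$, the Fourier transform of $\Theta_v(s,t)$ in $t$ is
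\[
\hat\Theta_v(s,\xi)=\int\Kl_v(\xi c,c)|c|^{s+1}d^\times c,
\]
where
\[
\Kl_v(y,c)=\iint\Phi_v(n_{x_1}\gamma_{0,c}n_{x_2})\psi_v(y(x_1+x_2))\,dx_1dx_2 .
\]
If $v\in S$, then $\Kl_v(y,c)=0$ unless $|y|_v\ll1$, because $\Phi_v$ is invariant under small $n_x$. If $v\notin S$, then $\Kl_v(y,c)$ is the Kloosterman sum $S(y,\nu y;c)$, which we take to be zero unless its arguments are integral. Selberg's identity
\[
S(y,\nu y;c)=S(1,\nu y^2;c)+q\,S(y/\varpi,\nu y/\varpi;c/\varpi)
\]
then shows that $(1-q^{-s})\hat\Theta_v(s,\xi)=\int S(1,\nu\xi^2c^2;c)|c|^{s+1}d^\times c$.

For $y\in\A_f^\times$ define $f_y=\prod_vf_{y,v}$ by
\[
f_{y,v}(g)=\begin{cases}\Phi_v\big(\diag(1,y)\,g\,\diag(1,\nu/y)\big),&v\in S,\\ 1_{\SL_2(\calO_v)}(gd_y),&v\notin S.\end{cases}
\]
Rescaling $x_1$ and $x_2$, we see that $|y|_v^{-2}O_\xi(f_{y,v})$ equals $|\nu|_v^{-1}\Kl_v(y,y/\xi)$ for $v\in S$ and $S(1,\nu y^2;y/\xi)$ for $v\notin S$. Since $|\xi|_f=1/\N\xi$, we obtain the identity of formal Dirichlet series
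\[
\sum_\fq\frac{\hat a_\fq(\xi)}{\N\fq^s}=C\zeta_F^S(2s)\int O_\xi(f_y)\,|y|^{-2}(|y|\,\N\xi)^{s+1}d^\times y .
\]
Together with \eqref{e:Poisson} this gives
\[
\Delta_V(w)=C\sum_\fe\frac1{\N\fe^2}\sum_{\xi\ne0}\hat w(\xi^*)\,\N\xi^2\int O_\xi(f_y)\,\phi\Big(\frac{\N\fe^2}{V|y|\,\N\xi}\Big)d^\times y .
\]
Here $\fe$ is prime to $S$ and $\N\fe^2\le2V$. The idele $y$ is integral outside $S$ and bounded at $S$.

Next we separate variables. Insert the partitions of unity $\phi(|\xi_j^*|/\Xi_j)$ and put $\Xi=\prod\Xi_j$. By the decay of $\hat w$, the terms in which some $\Xi_j>X^\eps/H_j$ contribute $O(1)$. As $\N\xi\gg1/V$, only $\lle1$ choices of $(\Xi_j)$ remain. Fix one of them, fix $\fe$, and put
\[
Q=\prod_j(1+X_j\Xi_j)\lle R,\qquad\eta=\prod_j\min(1,X_j\Xi_j),\qquad M=\frac{V\Xi}{\N\fe^2}\asymp\frac{\eta VQ}{X\,\N\fe^2}.
\]
We may restrict the integral to $|y|^{-1}\asymp M$. We then open the factor $\phi(\N\fe^2/(V|y|\N\xi))$ by Mellin inversion on the imaginary axis. It suffices to bound, polynomially in $\tau$,
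\[
\Sigma=\int_{|y|^{-1}\asymp M}|y|^{i\tau}\sum_{\xi\ne0}\N\xi\;O_\xi(f_y)\prod_j\Psi_j(|\xi_j^*|)\,d^\times y,
\]
with $\Psi_j$ as in Lemma \ref{l:Bessel}.

Write the $S$-part of $y$ as $uz^2$, where each $z_v$ is a power of $\varpi$ and $v(u)\in\{0,1\}$. There are $\lle1$ choices for $z$. Let $y'$ be the part of $y$ outside $S$, and let $\fh$ be its ideal. Then $f_y(g)=f_u(d_z^{-1}gd_zd_{y'})$. The functions $f_u$ are bounded in $L^1$ and, for a suitable fixed $K$, they are all bi-$K$-invariant. So by \eqref{e:Hecke},
\[
J_\pi(f_y)=\frac{\lambda_\pi(\fh^2)}{\N\fh}\sum_\bv\ell_1(\pi_f(d_z)\pi_f(f_u)\bv)\,\overline{\ell_\nu(\pi_f(d_z)\bv)},
\]
with $\bv$ running over an orthonormal basis of $\pi_f^K$. The sum over $\bv$ is $O((A_1A_\nu)^{1/2})$. By \eqref{e:Kuz} and Lemma \ref{l:Bessel},
\[
\Sigma\lle\frac{\eta^{1/2}}R\max_z\int X^{2\sigma_n}\big(A_1(\pi,z)A_\nu(\pi,z)\big)^{1/2}|D_\pi|\prod_j\Big(1+\frac{|\lambda_j|}{Q_j^2}\Big)^{-B}d\pi .
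\]
Here $D_\pi=\sum b_\fh\lambda_\pi(\fh^2)$ is a sum over $\N\fh\asymp M|z|^2$, with coefficients $|b_\fh|\le1/\N\fh$ that do not depend on $\pi$. We estimate the integral over $\calP(Q)$. The same estimates on the dyadic dilates of this set give a convergent series when $B$ is large.

For \eqref{e:long1}, use \eqref{e:RS}, the Cauchy--Schwarz inequality and Lemma \ref{l:density} with $Y=X$. This gives
\[
\Sigma\lle R^{-1}Q^2(1+X/Q^4)^{1/4}\lle R+X^{1/4}.
\]
For \eqref{e:long2}, use the Cauchy--Schwarz inequality, Lemma \ref{l:density} with $Y=X^2$, and Lemma \ref{l:sieve}. This gives
\[
\Sigma\lle\frac{\eta^{1/2}}R\cdot Q\Big(1+\frac X{Q^2}\Big)^{1/4}\big(QM^{-1/2}+M^{1/2}\big).
\]
Now $\eta^{1/2}QM^{-1/2}\ll\N\fe\,(XQ/V)^{1/2}$ and $M\ll VQ/X$. The resulting bound increases with $Q$, and $Q\lle R$. So $\Sigma$ is $\lle\N\fe$ times the right side of \eqref{e:long2}. Summing over $\fe$ with the weight $\N\fe^{-2}$ completes the proof.
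\end{proof}

\subsection{Combining the estimates}
\begin{prop}\label{p:all}
Every weight satisfies $\Delta(w)\lle X^\alpha$ with $\alpha=\frac5{13}$. Under the hypothesis of Theorem \ref{t:cond} we may take $\alpha=2/(7-2\sigma_0)$. Moreover, for every integer $k\ge1$,
\begin{equation}\label{e:smallbox}
\Delta(w)\lle X^{1/k}+U^{1-1/(2k)}.
\end{equation}
\end{prop}

\begin{proof}
Lemmas \ref{l:moment} and \ref{l:Weil} and H\"older's inequality give
\begin{equation}\label{e:Holder}
\Delta_V(w)\lle(1+U)^{1-1/(2k)}+UV^{-1/2}\qquad(X^{2/k}\le V\le X^3).
\end{equation}
To prove \eqref{e:smallbox}, use Lemma \ref{l:Weil} for $V\le\max(U,X^{2/k})$, then \eqref{e:Holder} up to $X^3$, and \eqref{e:tail} beyond that.

For the first two claims, put $V_0=X^{2\alpha}$ and $V_1=X^{1-\alpha}(1+H)$. The terms with $V\le V_0$ contribute $\lle X^\alpha$ by Lemma \ref{l:Weil}. By the same lemma and \eqref{e:tail}, those with $V>V_1$ contribute
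\[
\lle(1+H)X/V_1+HV_1^{-1/2}\ll X^\alpha .
\]
For $V_0<V\le V_1$ we distinguish three cases.

(i) \emph{$H\le X^{2-4\alpha}$.} For $\alpha=\frac5{13}$ this means $H\le X^{6/13}$, and $V>X^{2/3}$. So \eqref{e:Holder} with $k=3$ gives $\Delta_V\lle X^{5/13}$. Under the hypothesis of Theorem \ref{t:cond}, Littlewood's argument \cite[\S14.2]{Ti} gives $L(s,\chi_t)\ll(X|s|)^\eps$ on $\Re s=\sigma_0+\eps$. Hence $Z_V(t)\lle V^{\sigma_0-1}$, and
\[
\Delta_V\lle X^{2-4\alpha}V_0^{\sigma_0-1}=X^\alpha .
\]

(ii) \emph{$R\le X^\alpha$.} Apply \eqref{e:long1}.

(iii) \emph{$X^\alpha<R<X^{4\alpha-1}$.} This range is empty when $\alpha=\frac13$. In all our other cases $\frac38\le\alpha\le\frac12$, and \eqref{e:long2} gives
\[
\Delta_V\lle(R^2+X)^{1/4}X^{1/2-\alpha}+X^{(1-2\alpha)/4+(1-\alpha)/2}\ll X^\alpha+X^{3/4-\alpha}\ll X^\alpha .\qedhere
\]
\end{proof}

\section{Counting and equidistribution}\label{s:count}
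Let $J\subset[X^2,2X^2]$ be an interval. Let $\mathcal S(J,I)$ be the sum of $\Lambda(\gamma)$ over all elliptic-hyperbolic classes of $\Gamma$ with $\rho_\gamma\in J$ and $\theta_\gamma\in I$. We claim that, for a constant $C_\Gamma$,
\begin{equation}\label{e:S}
\mathcal S(J,I)-C_\Gamma\mu(I)|J|\lle X\min\Big(X^\alpha,\ X^{1/k}+\big(\mu(I)|J|/X\big)^{1-1/(2k)}\Big),
\end{equation}
with $\alpha$ and $k$ as in Proposition \ref{p:all}.

After splitting the arcs we may assume that each lies in $[0,\pi]$ or in $[-\pi,0]$. By \eqref{e:trace}, the conditions on $\gamma$ then fix the signs $\varsigma$ and confine $|t_j^*|$ to intervals $J_j$, with $J_j\subset[0,2]$ for $j<n$ and $J_n\subset[X,2X]$. Only finitely many quadratic characters are unramified at all primes outside $S$. By Lemma \ref{l:mult} and \eqref{e:convex}, the terms $E(t,\varsigma)$ in Proposition \ref{p:class} therefore contribute $\lle X$ in total. Up to this error, Section \ref{s:classes} shows that $\mathcal S(J,I)$ is a fixed linear combination, over the cosets $\calC$, of the sums
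\[
X\sum_{t\in\calT:\ |t_j^*|\in J_j}Z(1,t)\prod_j\frac{|t_j^{*2}-4|^{1/2}}{X_j}.
\]

Take a smooth Whitney partition of unity on the interior of each $J_j$. Each of its members $\beta$ is supported on an interval of some length $H_j$, whose distance from the nearer endpoint of $J_j$ is at least $H_j$ and is $O(H_j)$. It satisfies $\beta^{(l)}\ll H_j^{-l}$, and there are $O(1)$ members for each dyadic range of $H_j$. Discard those with $H_j<1/X$. The discarded part, including the endpoints, lies in $O(1)$ boxes of volume $O(1)$. By \eqref{e:box} and \eqref{e:convex}, it contributes $\lle X$ both to the sum and to the corresponding integral.

What remains is a sum of $\lle1$ weights, with factors
\[
w_j(x)=\beta(|x|)\,|x^2-4|^{1/2}/X_j .
\]
We have
\[
\int_{J_j}\sqrt{4-x^2}\,dx=2\int_{I_j}\sin^2\frac\theta2\,d\theta\quad(j<n),\qquad\int_{J_n}\sqrt{x^2-4}\,dx=\frac12\int_J\Big(1-\frac1\rho\Big)^2d\rho .
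\]
So the main terms add up to $C_\Gamma\mu(I)|J|$, up to an error $\lle X$. Also, $|x^2-4|$ has a fixed order of magnitude on the support of $w_j$, so each weight has $U\ll\mu(I)|J|/X$. Now \eqref{e:S} follows from Proposition \ref{p:all}.

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:cond}]
By \eqref{e:Kelmer} with $f=1$, the imprimitive classes contribute $\lle X$ to $\mathcal S(J,I)$. For primitive classes $\Lambda(\gamma)=\log\rho_\gamma$. Partial summation in \eqref{e:S}, followed by summation over dyadic intervals, gives
\[
\calN(T,I)=C_\Gamma\mu(I)\Li(T)+O(T^{(1+\alpha)/2+\eps}).
\]
Comparison with \eqref{e:Kelmer} shows that $C_\Gamma=2^{n-1}$. Finally, $(1+\alpha)/2$ equals $\frac9{13}$, respectively $\frac12+\frac1{7-2\sigma_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:short}]
In the same way, the second bound in \eqref{e:S} gives
\[
\calN(T,I)-\calN(T',I)-\calM\ll T^{\eps}\Big(T^{\frac12+\frac1{2k}}+\calM\,(T^{1/2}/\calM)^{\frac1{2k}}\Big).
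\]
Take $k=\lceil1/\eta\rceil\le2/\eta$. The right side is then $O(\calM\,T^{\eps-\eta^2/4})$.

For the last assertion, \eqref{e:box} shows that the classes of norm at most $T$ have only $O(T^{1/2})$ different traces. By \eqref{e:trace}, their first angle takes $O(T^{1/2})$ values. These values miss some arc $I_1\subset[\frac\pi2,\pi]$ of length $\gg T^{-1/2}$. Take the other arcs to be full circles.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:smooth}]
By the fundamental theorem of calculus in each variable, a smooth $f$ is an integral of indicator functions of boxes against a finite measure. So the first claim follows from Theorem \ref{t:main}.

Now let $f$ be bounded and odd in one variable, and take $X=\max(10,T^{1/2})$. Up to $O(\|f\|_\infty T^{1/2+\eps})$, the sum in \eqref{e:Kelmer} equals the sum of $\Lambda(\gamma)f(\theta_\gamma)/\log\rho_\gamma$ over all elliptic-hyperbolic classes of norm at most $T$. Group these classes by $\calC$, $t$ and $\varsigma$, and apply Proposition \ref{p:class}. The terms $Z(1,t)$ do not depend on $\varsigma$, so they cancel in the sum over $\varsigma$. As above, the terms $E(t,\varsigma)$ contribute $\lle\|f\|_\infty X$.
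\end{proof}

\end{document}
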